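\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{\sc Remark}[section]
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\tu}{\tilde u}
\newcommand{\pf}{\noindent{\it Proof. }}
\newcommand{\hd}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\begin{center}
{\Large The two-sided exit problem for a negatively relatively stable\\
random walk on $\mathbb Z$: necessary and sufficient conditions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $S$ be an oscillating, negatively relatively stable random walk on $\mathbb Z$ with step distribution $F$. With no further assumption, we express the probability that $S$ leaves $[0,R]$ upwards in terms of the ladder height processes, asymptotically and uniformly over all starting points in $[0,R]$. We then give a necessary and sufficient condition on $F$ for this probability to obey the one-jump formula. We also give one for the ascending ladder renewal sequence to satisfy
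$$u(x)\sim U(x)[1-F(x)]/|A(x)|,$$
where $U$ is the renewal function and $A$ the truncated mean. Uchiyama obtained these two formulae under several additional hypotheses, among them an imbalance of the tails. In the Cauchy domain of attraction the exit formula always holds. The formula for $u$ holds for all walks with a given tail balance if and only if the right tail carries more than one third of the weight.
\end{abstract}

\section{Introduction}

Let $S=(S_n)$ be an irreducible, oscillating random walk on $\mathbb Z$. Its generic step $X$ has distribution function $F$, and $p(x)=P[X=x]$. We write $P_x$ for the law of $S$ started at $x$, and $P=P_0$. Let $\sigma_B=\inf\{n\ge1:S_n\in B\}$, $\sigma_y=\sigma_{\{y\}}$, and
$$T=\sigma_{(-\infty,-1]},\qquad \La_R=\{\sigma_{(R,\infty)}<T\}\quad(R=0,1,2,\dots).$$
Denote by $u$ and $U$ the renewal sequence and function of the strictly ascending ladder heights, and by $v$ and $V$ those of the weakly descending ones. All four vanish on the negative integers. We have $u(0)=1$, and we put $v_0=v(0)$. Let $Z=S_{\sigma_{[1,\infty)}}$ and $\hat Z=S_T$ under $P$. Put
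$$H_\pm(x)=P[\pm X>x],\qquad H=H_++H_-,\qquad A(x)=\int_0^x[H_+(t)-H_-(t)]\,dt.$$
Throughout the paper we assume negative relative stability:
\begin{equation}
A(x)/\big(xH(x)\big)\to-\infty\qquad(x\to\infty).\tag{NRS}
\end{equation}
Then $-A$ is eventually positive and slowly varying (s.v.). We fix a positive function $m$ on $\{0,1,\dots\}$ that equals $-A$ for large arguments.

Uchiyama \cite{U1} showed that $P_x(\La_R)\sim V(x)/V(R)$ for positively relatively stable walks, and that this fails under (NRS). In \cite{U2} he proved the formulae
\begin{align}
P(\La_R)&\sim v_0U(R)H_+(R),\label{E}\\
u(x)&\sim\tu(x):=U(x)H_+(x)/m(x),\label{U}
\end{align}
and an extension of (\ref{E}) to starting points $x<\delta R$, $\delta<1$. When $EX=0$ his hypotheses are
\begin{gather}
\lim_{\lambda\downarrow1}\limsup_{x\to\infty}H_+(x)/H_+(\lambda x)=1,\label{ctn}\\
\limsup_{x\to\infty}H_+(\lambda x)/H_+(x)<1\quad\text{for some }\lambda>1,\label{pd}\\
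\limsup_{x\to\infty}a(x)/a(-x)<1,\label{imb}
\end{gather}
where $a$ is the potential kernel. When $E|X|=\infty$ he assumes in addition
\begin{equation}\label{loc}
p(x)=O\big(H_+(x)/x\big),
\end{equation}
and for transient walks the Green kernel replaces $a$ in (\ref{imb}). See Theorems 2 and 3 and Corollary 1.1 of \cite{U2}.

We assume none of (\ref{ctn})--(\ref{loc}) in our three theorems. The first gives an exit formula valid for every walk satisfying (NRS). The other two determine exactly when (\ref{E}) and (\ref{U}) hold.

\hd{1.1.} {\sc The exit probability.}
Put
$$t(k)=P[-\hat Z\ge k]/v_0,\qquad w(r)=\sum_{k\ge1}u(r+k)t(k).$$

\begin{theorem}\label{t1}
{\rm(i)} As $R\to\infty$, uniformly for $0\le x\le R$,
$$P_x(\La_R)\sim\frac{E_x[U(R-S_T)]-U(R-x)}{U(R)}=\frac1{U(R)}\sum_{j=0}^xv(j)\,w(R-x+j).$$
{\rm(ii)} $U(x)V(x)\sim x/|A(x)|$ as $x\to\infty$.
\end{theorem}

Part (ii) is obtained in \cite{U2} under (\ref{imb}) or its transient analogue.

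Let $X'$ be an independent copy of $X$. Put $\tau(k)=k/m(k)$ for $k\ge1$, $\tau(k)=0$ for $k\le0$, and
$$I(r,R)=\sum_{j=r}^RH_+(j)/m(j).$$
We say that $F$ satisfies {\bf(S)} if there are integers $0\le n_R\le R/2$ such that, as $R\to\infty$,
\begin{itemize}
\item[(S1)] $I(n_R,R)\to0$;
\item[(S2)] $H_+(R-n_R)\sim H_+(R)$;
\item[(S3)] $E\big[\tau(X+X'-R);\,X\vee X'\le R-n_R\big]=o\big(H_+(R)\big)$.
\end{itemize}

\begin{theorem}\label{t2}
The following are equivalent.

{\rm(i)} Formula (\ref{E}) holds.

{\rm(ii)} As $R\to\infty$, uniformly for $0\le x\le R$,
\begin{equation}\label{E2}
P_x(\La_R)\sim\frac1{U(R)}\sum_{j=0}^xv(j)\,U(R-x+j)^2H_+(R-x+j).
\end{equation}

{\rm(iii)} $F$ satisfies {\rm(S)}.
\end{theorem}

\begin{corollary}\label{c1}
Suppose $H_+(x/2)=O(H_+(x))$. Then {\rm(S1)} implies {\rm(S3)}, and under {\rm(S)}
\begin{equation}\label{E3}
P_x(\La_R)\sim\frac{V(x)}{(x+1)v(R)}\Big(1-e^{-I(R-x,R)}\Big)\quad\text{uniformly for }0\le x\le R.
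\end{equation}
In particular, (\ref{ctn}) alone implies (\ref{E}) and (\ref{E3}).
\end{corollary}

\begin{rem}
(a) For $x\le\delta R$ the right side of (\ref{E3}) is asymptotic to $(x+1)^{-1}V(x)U(R)\sum_{y=R-x}^RH_+(y)$. This is the formula of \cite[Corollary 1.1]{U2}. That formula therefore needs none of (\ref{pd})--(\ref{loc}).

(b) Condition (S) is strictly weaker than (\ref{ctn}). Suppose $H_+(x)\asymp1/x$, $m(x)\asymp\log x$ and $p(x)=O(x^{-2}\log x)$. Then (S) holds with $n_R=\lfloor R/\log^2R\rfloor$, although $H_+$ may be halved on intervals $[x,x+x/\log x]$. On the other hand, (S) forces $p(x)=o(H_+(x))$, so it is not automatic.
\end{rem}

\hd{1.2.} {\sc The renewal sequence.}
We say that $F$ satisfies {\bf(R)} if there are integers $k_x\le x$ with $k_x\to\infty$ such that, as $x\to\infty$,
\begin{itemize}
\item[(R1)] $v(k_x)\sim v(x)$;
\item[(R2)] $E[v(X);X>x+k_x]\sim v(x)H_+(x)$;
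\item[(R3)] $\sum_{0\le s\le x/2}U(s)\tu(s)\,E[v(X-x+s);X\le x+k_x]=o(\tu(x))$.
\end{itemize}
By Theorem \ref{t1}(ii) we may replace $v$ here by $1/(Um)$ on $\{0,1,\dots\}$. So (R), like $\tu$ itself, involves only $F$ and the s.v. function $U$.

\begin{theorem}\label{t3}
Formula (\ref{U}) holds if and only if $F$ satisfies both {\rm(S)} and {\rm(R)}.
\end{theorem}

\begin{corollary}\label{c2}
Suppose (\ref{ctn}). Then (\ref{U}) holds in each of the following cases:

{\rm(a)} $\limsup H_-(x)/H_+(x)<2$;

{\rm(b)} $S$ is recurrent, and (\ref{pd}) and (\ref{imb}) hold;

{\rm(c)} (\ref{pd}) and (\ref{loc}) hold.
\end{corollary}

Cases (b) and (c) are essentially those of \cite{U2}. We include them to show that the criterion recovers them. Case (a) admits balanced tails and transient walks, with no local condition. Its constant is sharp:

\begin{proposition}\label{p1}
Suppose that $H_+$ is regularly varying with index $-1$ and $\liminf H_-(x)/H_+(x)\ge2$. Then there is an irreducible, oscillating walk satisfying {\rm(NRS)}, with the same left tail and an asymptotically equivalent right tail, for which $\limsup u(x)/\tu(x)=\infty$.
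\end{proposition}

\begin{rem}
Let $xH(x)$ be s.v. and $H_+/H\to\theta$. If $\theta>0$, then (\ref{ctn}) holds, and so do (\ref{E}) and (\ref{E3}). The same is true for $\theta=0$ whenever $H_+$ is regularly varying, and this is how the statement in the abstract is meant. Formula (\ref{U}) holds for all such walks with a given $\theta$ if and only if $\theta>1/3$. For $0<\theta\le1/3$ apply Proposition \ref{p1} with $H(x)\sim c/x$. For $\theta=0$ take $H_-(x)\sim c/x$ and $H_+(x)\sim c/(x\log\log x)$. These walks oscillate by Erickson's test, recalled in Section 6. Thus for $E|X|=\infty$ condition (\ref{loc}) can always be dropped from the exit formula of \cite{U2}, but not always from its formula for $u$.
\end{rem}

Let $g(x,y)$ be the Green function of $S$ killed at time $T$.

\begin{corollary}\label{c3}
If (\ref{U}) holds, then for each $\delta<1$, uniformly for $0\le x\le\delta R$,
$$g(x,R)\sim\frac{P_x(\La_R)}{|A(R)|},\qquad\frac{P_x[\sigma_R<T]}{P_x(\La_R)}\sim\frac1{|A(R)|\,g(R,R)}.$$
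If (\ref{ctn}) holds and $H_-\sim H_+$, then (\ref{U}) holds and the last ratio tends to $0$.
\end{corollary}

The last assertion confirms an expectation stated in \cite[\S1.2]{U2} for the balanced Cauchy case.

\begin{rem}[Related work]
For walks with a finite negative mean, the analogue of (\ref{E}) is due to Asmussen \cite{As}. Foss and Zachary \cite{FZ} showed that his condition is necessary. Denisov \cite{De} gave sufficient conditions for walks with infinite mean drifting to $-\infty$. The three-part form of (S) and a weight like $\tau$ have counterparts in his paper. All these results have $ET<\infty$, whereas here $ET=\infty$.

The ladder height $Z$ has a s.v. tail. Local renewal theorems for such laws were proved under local regularity assumptions by Nagaev \cite{Na}, by Alexander and Berger \cite{AB}, and in \cite[Appendix]{U2}. We use Nagaev's identity (\ref{Nag}). The device of bounding a ratio by its own running maximum also occurs in \cite{U2}. The threshold $1/3$ resembles the threshold $1/2$ for the index in the strong renewal theorem \cite{GL,CD}.

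Our comparisons refer to the arXiv versions of \cite{U1,U2}. We have not had access to the later monograph \cite{U4} on this subject.
\end{rem}

Section 2 collects the known facts that we use. Theorems \ref{t1}, \ref{t2} and \ref{t3} are proved in Sections 3, 4 and 5, and Corollary \ref{c1} in Section 4. Section 6 contains the remaining proofs.

\section{Preliminaries}

Non-integer arguments of sequences are rounded down, and $C,c$ denote positive constants. We use the uniform convergence theorem, Karamata's theorem and Potter's bounds \cite{BGT} freely.

Let $\zeta_R=T\wedge\sigma_{(R,\infty)}$, and let $g_R(x,y)$ be the Green function of $S$ killed at $\zeta_R$. Put $\pi_R(x)=P_x(\La_R)$ for $0\le x\le R$, and $\pi_R(x)=1$ for $x>R$. This is nondecreasing in $x$ and nonincreasing in $R$. Write $q(x)=P[Z=x]$.

The strictly descending ladder heights have renewal sequence $v/v_0$. For $x,y\ge0$ and $z\ge1$ we have the classical identities (\cite[\S\S18--19]{Sp}; see \cite[Section 2]{U1})
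\begin{equation}\label{cl}
\begin{gathered}
g(x,y)=\sum_{j=0}^xv(j)u(y-x+j),\qquad E[U(x-X)]=U(x),\\
q(z)=E[v(X-z)],\qquad P[\hat Z=-z]=v_0E[u(-X-z)].
\end{gathered}
\end{equation}
The first gives, for $z\le R$,
\begin{equation}\label{occ}
\sum_{y\le R}g(z,y)\le U(R)V(R).
\end{equation}
This extends to $z>R$ by the strong Markov property.

By (\ref{cl}), $U(R-S_{n\wedge\zeta_R})$ is a martingale. It is dominated by $U(R)\vee U(R-S_{\zeta_R})$, which is integrable by Fatou's lemma. Hence, for $0\le x\le R$,
\begin{equation}\label{mart}
U(R-x)=E_x[U(R-S_T);\La_R^c],\qquad\text{and so}\qquad\pi_R(x)\ge1-\frac{U(R-x)}{U(R)}.
\end{equation}

Put $\ell(x)=\sum_{k=1}^xt(k)$ and $L(x)=\sum_{j>x}v(j)H_+(j)$. We quote the following consequence of (NRS) from \cite[Remark 1.1, Lemma 3.1]{U1} and \cite{U0}; it is stated in the present orientation in \cite[Section 2]{U2}:
\begin{equation}\label{known}
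\ell\text{ and }L\text{ are s.v.},\qquad v(x)\sim1/\ell(x),\qquad U(x)\sim1/L(x).
\end{equation}
It follows that $H_+>0$ everywhere. Then (\ref{cl}) gives $u>0$ and $v>0$ on $\{0,1,\dots\}$. Also $U(x)\to\infty$, and $v(i)\le Cv(j)$ whenever $0\le j\le 2i$. For each fixed $K$,
\begin{equation}\label{sv}
V(x)\sim xv(x),\quad\sum_{0\le j\le Kx}|v(j)-v(x)|=o(xv(x)),\quad U(x)V(x)H_+(x)\to0.
\end{equation}
The last relation comes from $V(x)H_+(x)\le C[L(x/2)-L(x)]$.

Summation by parts gives $E[V(X);n<X\le R]\le V(n)H_+(n)+\sum_{j=n}^{R-1}v(j+1)H_+(j)$. So as $n\to\infty$, uniformly in $R\ge n$,
\begin{equation}\label{EV}
U(n)\,E[V(X);n<X\le R]\le1-U(n)/U(R)+o(1).
\end{equation}

\begin{lemma}\label{mom}
For each $C$, as $N\to\infty$, we have $E[U(Y)]\le U(N)\{1+o(1)\}$ uniformly over all $Y\ge0$ such that $P[Y>sN]\le Cs^{-1/2}$ for $s\ge1$.
\end{lemma}
\pf Let $0<\eta<1/4$. For large $N$ we have $U(2y)\le(1+\eta)U(y)$ for all $y\ge N$. Hence
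$$E[U(Y)]-U(N)\le C\sum_{i\ge0}2^{-i/2}[U(2^{i+1}N)-U(2^iN)]\le C'\eta\,U(N).\qed$$

For a positive sequence $\lambda$ write $\lambda^*(x)=\max_{0\le r\le x}\lambda(r)$.

\begin{lemma}\label{boot}
Suppose that for every $\ep>0$ we have $\lambda(x)\le1+\ep+\ep\lambda^*(x)$ for all large $x$. Then $\lambda$ is bounded and $\limsup\lambda(x)\le1$.
\end{lemma}
\pf Taking $\ep=1/2$ gives $\lambda^*(x)\le\lambda^*(x_0)\vee3$ for some $x_0$. Now let $\ep\downarrow0$.\qed

\section{Proof of Theorem \ref{t1} and related results}

\begin{lemma}\label{l31}
{\rm(a)} $E_x[U(z-S_T)]\sim U(z)$ as $z\to\infty$, uniformly for $0\le x\le z$.

{\rm(b)} $E[U(2X)\mid X>R]\sim U(R)$ as $R\to\infty$.
\end{lemma}
\pf The lower bounds are trivial.

(a) Decompose according to the last nonnegative descending ladder point. Since $t(k)\le\ell(k)/k\le C/V(k)$,
$$P_x[-S_T\ge k]=\sum_{j=0}^xv(j)t(x-j+k)\le CV(z)/V(k).$$
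As $V$ is regularly varying with index 1, Lemma \ref{mom} applies to $Y=z-S_T$ with $N=z$.

(b) Let $N$ be the least integer with $U(N)V(N)H_+(R)\ge1$. By (\ref{sv}), $N>R$ for large $R$, and $U(N)V(N)H_+(R)\to1$. Using (\ref{sv}) again, for $s\ge1$,
$$P[2X>sN\mid X>R]\le\frac{C\,U(N)V(N)}{U(sN/2)V(sN/2)}\le C's^{-1/2}.$$
By Lemma \ref{mom} it remains to show that $U(N)\sim U(R)$. For $0<\ep<1$,
$$U(N)[L(R)-L(N)]\le U(N)V(\ep N)H_+(R)+U(N)V(N)H_+(\ep N)\to\ep.$$
Hence $L(R)\sim L(N)$, as required.\qed

\hd{Proof of Theorem \ref{t1}(i).}
Put $\Phi_R(x)=E_x[U(R-S_T)]-U(R-x)$. Write $U(R-S_T)-U(R-x)$ as the sum of the increments of $U(R-\cdot)$ between successive strictly descending ladder points. The level $x-j\ge0$ is such a point with probability $v(j)/v_0$. The next increment then has mean $v_0w(R-x+j)$. Thus
\begin{equation}\label{Phi}
\Phi_R(x)=\sum_{j=0}^xv(j)w(R-x+j).
\end{equation}
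On the other hand, (\ref{mart}) gives
\begin{equation}\label{Phi2}
\Phi_R(x)=E_x[U(R-S_T);\La_R]\ge U(R)\pi_R(x).
\end{equation}

For the reverse bound, apply the strong Markov property at $\zeta_R$. For $z>R$, Lemma \ref{l31}(a) gives $E_z[U(R-S_T)]\le U(z)\{1+o(1)\}$. Therefore
$$\Phi_R(x)\le\{1+o(1)\}\sum_{y=0}^Rg_R(x,y)\,E[U(y+X);X>R-y].$$
By Lemma \ref{l31}(b), uniformly in $y$, the last expectation is at most
$$U(2R)[H_+(R-y)-H_+(R)]+E[U(2X);X>R]\sim U(R)H_+(R-y).$$
Since $\sum_yg_R(x,y)H_+(R-y)=\pi_R(x)$, the proof is complete.\qed

\begin{lemma}\label{l32}
As $R\to\infty$ we have $V(R)\pi_R(0)\to0$, $E\zeta_R\sim v_0U(R)$, and
\begin{equation}\label{low34}
v_0\sum_{0\le y\le3R/4}u(y)H_+(R-y)\le\pi_R(0)\{1+o(1)\}.
\end{equation}
\end{lemma}
\pf The first assertion is known \cite{U1}; here is a short proof. By (\ref{Phi}) and (\ref{Phi2}), $v_0w(r)\ge U(r)\pi_R(0)$ for $r\le R$. With $x=\lfloor R/2\rfloor$, (\ref{Phi}) then gives $v_0\Phi_R(x)\ge V(x)U(R-x)\pi_R(0)$. But $\Phi_R(x)=o(U(R))$ by Lemma \ref{l31}(a).

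Next, $v_0u(y)-g_R(0,y)=E[g(S_{\zeta_R},y);\La_R]\ge0$. By (\ref{occ}), the sum of these differences over $y\le R$ is at most $\pi_R(0)U(R)V(R)=o(U(R))$. This gives $E\zeta_R=\sum_yg_R(0,y)\sim v_0U(R)$. It also shows that the left side of (\ref{low34}) is at most $\pi_R(0)[1+U(R)V(R)H_+(R/4)]$, and (\ref{sv}) applies.\qed

\hd{Proof of Theorem \ref{t1}(ii).}
Truncate the steps to $[-2R,2R]$, so that their mean is $A(2R)$. Let $\Sigma$ be the sum of the first $\zeta_R$ truncated steps. Only the last of these is affected by the truncation. Hence $0\le\Sigma\le3R$ on $\La_R$, while
$$|\hat Z|\wedge R\le-\Sigma\le|\hat Z|\wedge2R\quad\text{on }\La_R^c.$$
We have $E[|\hat Z|\wedge R]=v_0\ell(R)$, and $R\pi_R(0)=o(\ell(R))$ by Lemma \ref{l32}. So $-E\Sigma\sim v_0\ell(R)$. Wald's identity gives $-E\Sigma=m(2R)E\zeta_R\sim v_0m(R)U(R)$. Thus
\begin{equation}\label{Uvm}
U(R)v(R)m(R)\to1,
\end{equation}
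which is the assertion.\qed

\medskip
By (\ref{Uvm}), $\log[L(j-1)/L(j)]\sim H_+(j)/m(j)$. Hence
\begin{equation}\label{IL}
\log[L(r-1)/L(R)]\sim I(r,R)\quad\text{as }r\to\infty,\text{ uniformly in }R\ge r.
\end{equation}
In particular $I(0,\infty)=\infty$. Also, (S1) is equivalent to $U(n_R)\sim U(R)$, and it forces $n_R\to\infty$.

\section{Proof of Theorem \ref{t2} and Corollary \ref{c1}}

Put $\lambda(R)=\pi_R(0)/[v_0U(R)H_+(R)]$. For $0<\ep<1/2$ let $\nu_\ep(R)$ be the largest integer $k$ with $U(k)\le(1-\ep)U(R)$. Then
$$\nu_\ep(R)\to\infty,\qquad\nu_\ep(R)=o(R),\qquad U(\nu_\ep(R))\sim(1-\ep)U(R).$$
Stopping the walk when it leaves $[0,n]$, where $n\le R$, gives
\begin{equation}\label{fp}
\pi_R(0)=\sum_{y=0}^ng_n(0,y)\,E[\pi_R(y+X);\,y+X>n].
\end{equation}
Let $n=n(R)\le R$ satisfy $U(n)\sim U(R)$. By Lemma \ref{l32} and the monotonicity of $\pi_R$,
\begin{equation}\label{lb}
\lambda(R)\ge\{1+o(1)\}\Big(1+\frac{E[\pi_R(X);n<X\le R]}{H_+(R)}\Big).
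\end{equation}
In particular $\liminf\lambda(R)\ge1$ always holds. Theorem \ref{t1}(i) with $x=0$ reads
\begin{equation}\label{wl}
w(r)\sim\lambda(r)U(r)^2H_+(r).
\end{equation}

\hd{4.1.} {\sc Equivalence of (i) and (ii), and necessity of (S).}
Taking $x=0$ shows that (ii) implies (i). Suppose (i), that is, $\lambda\to1$, and substitute (\ref{wl}) into Theorem \ref{t1}(i). For fixed $K$, terms with $R-x+j\le K$ have a bounded sum. They occur only if $R-x\le K$, in which case $\Phi_R(x)\ge U(R)-U(K)\to\infty$. This proves (ii).

Still assuming (i), we obtain from (\ref{lb})
\begin{equation}\label{small}
E[\pi_R(X);n<X\le R]=o(H_+(R))\quad\text{whenever }U(n)\sim U(R).
\end{equation}
By (\ref{mart}), $\pi_R(z)\ge\ep$ for $z\ge R-\nu_\ep(R)$. So (\ref{small}) with $n=\lfloor R/2\rfloor$ gives $H_+(R-\nu_\ep(R))\sim H_+(R)$ for each $\ep$. If $\ep_R\downarrow0$ slowly enough, then $n_R=\nu_{\ep_R}(R)$ is at most $R/2$ and satisfies (S1) and (S2).

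For $0\le z\le R$ we have the identity
\begin{equation}\label{id}
\sum_{j=0}^zv(j)H_+(R-z+j)=E\big[V\big(z\wedge(z+X'-R-1)\big)\big].
\end{equation}
Moreover $\tau(k)\le CU(R)V(k-1)$ for $k\le R$. Hence (\ref{E2}) and (S1) give, for large $R$ and $0\le z\le R-n_R$,
$$\pi_R(z)\ge c\,E[\tau(z+X'-R);X'\le R].$$
The integrand in (S3) vanishes unless $X>n_R$. So (S3) follows from (\ref{small}) with $n=n_R$.\qed

\hd{4.2.} {\sc Sufficiency of (S).}
Fix $0<\ep<1/2$ and put
$$n=\nu_\ep(R),\qquad R'=R-2n,\qquad M=R'-n_{R'}.$$
Since $U(2n)\sim(1-\ep)U(R)$, (S1) gives $2n\le n_R$ for large $R$. Using (S2) at $R$ and at $R'$ we get $H_+(M)\sim H_+(R')\sim H_+(R)$.

On $\La_R$, the walk rises above $R$ during one of its excursions between successive strictly descending ladder epochs, started at a nonnegative level. A union bound and (\ref{id}) give, for $0\le z\le R$,
\begin{align}
\pi_R(z)&\le\sum_{j=0}^z\frac{v(j)}{v_0}\pi_{R-z+j}(0)\notag\\
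&\le\lambda^*(R)U(R)\Big\{V(z)H_+(M)+E[V(z+X'-R);X'\le M]\Big\}.\label{ub}
\end{align}
In (\ref{fp}) we have $g_n(0,y)\le v_0u(y)$. So the event $X>M$ contributes at most $v_0U(R)H_+(M)$. On $X\le M$ we have $z=y+X\le R$, and we use (\ref{ub}). It produces two terms.

The first term is $\lambda^*(R)U(R)H_+(M)J$, where
\begin{align*}
J&=\sum_{y=0}^ng_n(0,y)E[V(y+X);\,y+X>n,\ X\le M]\\
&\le V(2n)\pi_n(0)+v_0U(n)E[V(2X);n<X\le R]\le3v_0\ep+o(1).
\end{align*}
Here we split according to whether $X\le n$, and then used Lemma \ref{l32}, (\ref{EV}) and $V(2k)\sim2V(k)$.

For the second term put $k=X+X'-R'$. Then $V(y+X+X'-R)\le V(k-n)$. This vanishes unless $k\ge n$, in which case $U(R)\le3U(k)$. Thus $U(R)V(k-n)\le C\tau(k)$ by Theorem \ref{t1}(ii). By (S3) at $R'$, the second term is at most
$$C\lambda^*(R)U(R)\,E[\tau(X+X'-R');X\vee X'\le M]=\lambda^*(R)\cdot o\big(U(R)H_+(R)\big).$$

Altogether $\lambda(R)\le1+o(1)+(3\ep+o(1))\lambda^*(R)$. Lemma \ref{boot} and (\ref{lb}) give $\lambda(R)\to1$.\qed

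\hd{4.3.} {\sc Proof of Corollary \ref{c1}.}
Where the integrand of (S3) is nonzero, the larger of $X,X'$ exceeds $R/2$ and the smaller lies in $(n_R,R]$. So the expectation is at most
$$CH_+(R/2)\,U(R)\,E[V(X);n_R<X\le R].$$
Under (S1) this is $o(H_+(R))$ by (\ref{EV}). Condition (\ref{ctn}) implies $H_+(x/2)=O(H_+(x))$, and it gives (S2) for every $n_R=o(R)$. Since $U$ is s.v., some $n_R=o(R)$ satisfies (S1). So (\ref{ctn}) implies (S).

To prove (\ref{E3}), put $r=R-x$. By passing to subsequences it suffices to treat three cases.

{\it Case $x\le R/2$.} We claim that
$$\sum_{j\le x}v(j)H_+(r+j)\sim\frac{V(x)}{x+1}\sum_{j\le x}H_+(r+j).$$
For bounded $x$ this follows from (S2). For $x\to\infty$ it follows from (\ref{sv}), because $H_+(r+j)\asymp H_+(R)$. Also $I(r,R)\to0$, and $I(r,R)/v(R)\sim U(R)\sum_{j\le x}H_+(r+j)$. So (\ref{E2}) gives (\ref{E3}).

{\it Case $x>R/2$ and $r\to\infty$.} We may replace $v(j)$ by $v(r+j)$ in (\ref{E2}). For $j\ge r$ the two are uniformly equivalent. For $j<r$ use (\ref{sv}) and $U(r+j)^2H_+(r+j)\asymp U(r)^2H_+(r)$. Since $v(i)U(i)^2H_+(i)\sim1/L(i)-1/L(i-1)$, we obtain
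$$\pi_R(x)\sim1-L(R)/L(r-1)\sim1-e^{-I(r,R)}$$
by (\ref{IL}). The prefactor in (\ref{E3}) tends to 1.

{\it Case $r$ bounded.} Both sides tend to 1, by (\ref{mart}) and $I(0,\infty)=\infty$.\qed

\section{Proof of Theorem \ref{t3}}

Put $b=U/m$, so that $\tu=bH_+$. The function $b$ is s.v., and $b\sim U^2v$ by (\ref{Uvm}). Put $\mu=u/\tu$ and $u_2=u*u$. Differentiating the relation between the generating functions of $u$ and $q$ gives Nagaev's identity \cite{Na}
\begin{equation}\label{Nag}
xu(x)=\sum_{z=1}^xzq(z)\,u_2(x-z).
\end{equation}
We also have
\begin{equation}\label{u2}
U(y/2)^2\le\sum_{s\le y}u_2(s)\le U(y)^2.
\end{equation}
Given $k_x\to\infty$ with $k_x\le x$, use (\ref{cl}) and (\ref{Nag}) to write $u(x)=\Sigma_1+\Sigma_2+\Sigma_3$, where
\begin{align*}
\Sigma_1&=\sum_{s\le x/2}(1-s/x)\,u_2(s)\,E[v(X-x+s);X>x+k_x],\\
\Sigma_2&=\sum_{s\le x/2}(1-s/x)\,u_2(s)\,E[v(X-x+s);X\le x+k_x],\\
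\Sigma_3&=\frac1x\sum_{1\le z<x/2}zq(z)\,u_2(x-z).
\end{align*}

Under (R1), $v(X-x+s)\sim v(X)$ uniformly in $\Sigma_1$. Indeed, if $X\le2x$ both arguments lie in $[k_x,2x]$, where $v\sim v(x)$ by (\ref{known}) and the monotonicity of $\ell$. If $X>2x$ both lie in $[X/2,X]$. By (\ref{u2}), $\sum_{s\le x/2}(1-s/x)u_2(s)\sim U(x)^2$. Hence
\begin{equation}\label{S1}
\text{(R1) and (R2) imply }\Sigma_1\sim\tu(x).
\end{equation}

\hd{5.1.} {\sc Sufficiency.}
Suppose (S) and (R). By Theorem \ref{t2} and (\ref{low34}),
\begin{equation}\label{conv}
\sum_{y\le3x/4}u(y)H_+(x-y)\le U(x)H_+(x)\{1+o(1)\}.
\end{equation}
For each $\ep>0$, the terms with $y\le\ep x$ already contribute at least $U(\ep x)H_+(x)\sim U(x)H_+(x)$. The other terms are therefore negligible, and
$$\sum_{y\le3x/4}y\,u(y)H_+(x-y)=o\big(xU(x)H_+(x)\big).$$
By (\ref{Nag}) and (\ref{u2}), the left side is at least $U(x/8)^2\sum_{z<x/2}zq(z)H_+(x-z)$. Thus
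\begin{equation}\label{zq}
\sum_{z<x/2}zq(z)H_+(x-z)=o\big(xH_+(x)/U(x)\big).
\end{equation}
From (\ref{conv}) we also get, for all $s\ge0$,
\begin{equation}\label{u2b}
u_2(s)\le2\mu^*(s)\sum_{y\le s/2}u(y)\,b(s-y)H_+(s-y)\le C\mu^*(s)U(s)\tu(s).
\end{equation}

Now (\ref{u2b}) and (R3) give $\Sigma_2=\mu^*(x)\,o(\tu(x))$. Likewise (\ref{u2b}) and (\ref{zq}) give $\Sigma_3=\mu^*(x)\,o(\tu(x))$. With (\ref{S1}) we conclude that $\mu(x)=1+o(1)+o(\mu^*(x))$. By Lemma \ref{boot}, $\mu$ is bounded, and so $\mu(x)\to1$.\qed

\hd{5.2.} {\sc Necessity.}
Suppose (\ref{U}). Since $u$ and $\tu$ are positive, $u\asymp\tu$ on all of $\{0,1,\dots\}$.

\begin{lemma}\label{l51}
Under (\ref{U}), $\ell(X)/\ell(x)\to1$ in probability under $P[\,\cdot\mid X>x]$.
\end{lemma}
\pf Suppose not. Then for some $\eta\in(0,1)$, along a sequence $x\to\infty$, the event $\mathcal E=\{\ell(X)>\ell(x)/(1-\eta)\}$ has probability at least $\eta H_+(x)$. Fix an integer $M>3$, put $N=Mx$, and sum (\ref{Nag}) over arguments $y\in(3x,N]$.

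Consider first the terms with $z\le x$. By (\ref{Nag}), (\ref{u2}) and the slow variation of $U$,
$$U(x/2)^2\sum_{z\le x}zq(z)\le\sum_{y\le2x}yu(y)=o(xU(x)).$$
Also
$$\sum_{2x<s\le N}u_2(s)\le2U(N)[U(N)-U(x)]=O\big(xU(x)\tu(x)\big).$$
So these terms contribute $o(x^2\tu(x))$, and
\begin{equation}\label{sumN}
\sum_{3x<y\le N}yu(y)\le U(N)^2\sum_{x<z\le N}zq(z)+o(x^2\tu(x)).
\end{equation}

On $\mathcal E$ we have $X/x\to\infty$ uniformly. So there $v(X-z)\le(1-\eta+o(1))v(x)$ for $z\le N$. For $x<z\le N$ this yields
$$q(z)\le v(x)\big[H_+(z-1)-(\eta^2-o(1))H_+(x)\big]+E\big[(v(X-z)-v(x))^+;X>x\big].$$
By (\ref{known}) and (\ref{sv}), $\sum_{x<z\le N}(v(X-z)-v(x))^+=o(xv(x))$ uniformly in $X$. Insert these bounds and (\ref{U}) into (\ref{sumN}), and divide by $U(x)^2v(x)$. We get
$$\sum_{3x<y\le N}yH_+(y)\le\sum_{x<z\le N}z\big[H_+(z)-\eta^2H_+(x)\big]+o(x^2H_+(x)).$$
Since $\sum_{x<z\le3x}zH_+(z)\le(4+o(1))x^2H_+(x)$, this gives $\eta^2(M^2-1)/2\le4$. That is false for large $M$.\qed

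\hd{Proof of (S).}
Put $f=U^2\ell$, a nondecreasing function. By Lemmas \ref{l31}(b) and \ref{l51}, $f(X)/f(r)\to1$ in probability given $X>r$. In particular, $P[f(X)>2f(y)\mid X>y]\le1/4$ for all large $y$.

The event $\{f(X)>2^if(r)\}$ is either empty or of the form $\{X>y\}$ with $y\ge r$ and $f(y)\le2^if(r)$. By induction on $i$, its conditional probability given $X>r$ is at most $4^{-i}$ when $r$ is large. So $f(X)/f(r)$ is uniformly integrable, and
$$E[f(X)-f(r);X>r]=o\big(f(r)H_+(r)\big).$$
For $k>r$ we have $u(r+k)\le CU(k)^2P[X\ge k]/\ell(r)$ and $U(k)^2t(k)\le f(k)-f(k-1)$. Hence
$$\sum_{k>r}u(r+k)t(k)\le\frac C{\ell(r)}E[f(X)-f(r);X>r]=o\big(U(r)^2H_+(r)\big).$$
Applying (\ref{U}) to the terms of $w(r)$ with $k\le r$ and using (\ref{wl}), we find
$$\lambda(r)\sim1-\delta_r+o(1),\qquad\delta_r:=\frac1{\ell(r)}\sum_{k=1}^rt(k)\Big[1-\frac{H_+(r+k)}{H_+(r)}\Big]\ge0.$$
Since $\liminf\lambda\ge1$, it follows that $\lambda(r)\to1$ and $\delta_r\to0$. By Theorem \ref{t2}, (S) holds.

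\hd{Proof of (R).}
By (S), $H_+(x+1)\sim H_+(x)$. Choose $\ep_x\ge\sqrt{\delta_x}$ with $0<\ep_x\to0$. Let $k_x$ be the largest $k\in[0,x]$ with $H_+(x+k)\ge(1-\ep_x)H_+(x)$. If $\ep_x$ tends to zero slowly enough, then $k_x\to\infty$.

The definition of $\delta_x$ gives $\ep_x[\ell(x)-\ell(k_x)]\le\delta_x\ell(x)$. So $\ell(k_x)\sim\ell(x)$, which is (R1). Lemma \ref{l51} at $x+k_x$ and bounded convergence give (R2).

By (\ref{S1}) and (\ref{U}) we then have $\Sigma_2=o(\tu(x))$. Finally,
$$u_2(s)\ge\sum_{y\le s/2}u(y)u(s-y)\ge c\,U(s)\tu(s),$$
so (R3) follows.\qed

\section{Proofs of Corollaries \ref{c2} and \ref{c3} and Proposition \ref{p1}}

Put $D(x)=\sum_{s\le x}\tu(s)/m(s)$. By (\ref{Uvm}), $U\tu v\asymp\tu/m$. Since $\tu(s)\sim1/L(s)-1/L(s-1)$,
\begin{equation}\label{Uu}
\sum_{s\le y}U(s)\tu(s)\sim U(y)^2/2.
\end{equation}
For large $j$ we have $m(j+1)-m(j)=H_-(j)-H_+(j)$. Put $\beta(j)=1/[L(j-1)m(j)]$, so that $\beta\sim b$. By (\ref{IL}),
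\begin{equation}\label{beta}
\beta(j+1)-\beta(j)=\frac{\beta(j)}{m(j)}\big[2H_+(j)-H_-(j)+o(H(j))\big].
\end{equation}
This is the source of the constant 2.

\begin{lemma}\label{l61}
Let $\gamma>0$ satisfy $[\gamma(j+1)-\gamma(j)]^+=o\big(\gamma(j)H_+(j)/m(j)\big)$. Then
$$\gamma(x)=o\Big(\sum_{j\le x}\gamma(j)H_+(j)/m(j)\Big).$$
\end{lemma}
\pf If the series diverges, sum the increments. If it converges, then $\gamma$ has a limit, and this limit is $0$ because $I(0,\infty)=\infty$.\qed

\hd{Proof of Corollary \ref{c2}.}
Condition (S) holds by Corollary \ref{c1}. Choose $k_x\to\infty$ with $k_x=o(x)$ satisfying (R1).

We claim that $v(X)/v(x)\to1$ in probability given $X>x$. Under (\ref{pd}) this holds because $X/x$ is conditionally tight. Under (a) we have $|\log[m(y)/m(x)]|\le CI(x,y)$ for $y\ge x$, and the claim follows from Lemma \ref{l31}(b), (\ref{IL}) and (\ref{Uvm}). The claim and (\ref{ctn}) give (R2).

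The left side of (R3) equals
$$Q=\sum_{-x/2\le k\le k_x}p(x+k)K(k),\qquad K(k)=\sum_{s\le x/2}U(s)\tu(s)v(s+k).$$

In case (c),
$$Q\le C\frac{H_+(x)}x\sum_{s\le x/2}U(s)\tu(s)V(s+k_x).$$
The last sum is $o(U(x)^2V(x))$, by (\ref{Uu}), the slow variation of $U$, and $k_x=o(x)$. So $Q=o(\tu(x))$.

In cases (a) and (b) we first show that $D(x)=O(b(x))$. Under (a), (\ref{beta}) gives $\beta(j+1)-\beta(j)\ge c\,\tu(j)/m(j)$ for large $j$, and we sum over $j$. For recurrent walks satisfying (NRS) it is known (\cite[Theorem 7]{U3}; see \cite[Remark 3.1(a)]{U2}) that
$$a(-x)\sim\sum_{j\le x}H_+(j)/m(j)^2,\qquad a(-x)-a(x)\sim1/m(x).$$
Under (b) the sum is therefore $O(1/m(x))$, and multiplying by $U(x)$ bounds $D(x)$.

The terms of $K(k)$ with $s+k\ge s/2$ sum to at most $CD(x)$. Other nonzero terms occur only if $k=-l<0$ and $l\le s<2l$. They sum to at most
$$CU(l)\tu(l)V(l)\le C'\,l\,\tu(l)/m(l)\le C''D(l).$$
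So $K(k)\le Cb(x)$ for all $k\ge-x/2$. If $k<-\ep x$, only $s>\ep x$ contribute, and $K(k)=O\big(U(x)b(x)H_+(\ep x)V(x)\big)=o(b(x))$. Consequently
$$\limsup\frac Q{\tu(x)}\le C\limsup\frac{H_+(x-\ep x-1)-H_+(x+\ep x)}{H_+(x)},$$
with $C$ independent of $\ep$. By (\ref{ctn}) the right side tends to $0$ with $\ep$. Thus (R3) holds in all cases, and Theorem \ref{t3} applies.\qed

\hd{Proof of Corollary \ref{c3}.}
By (\ref{cl}) and (\ref{U}), $g(x,R)\sim b(R)\sum_{j\le x}v(j)H_+(R-x+j)$ uniformly for $x\le\delta R$. By Theorems \ref{t3} and \ref{t2}, (\ref{E2}) holds, and comparing the two gives the first formula. The second follows from $P_x[\sigma_R<T]=g(x,R)/g(R,R)$.

If (\ref{ctn}) holds and $H_-\sim H_+$, then (\ref{U}) holds by Corollary \ref{c2}(a). Hence
$$g(R,R)=\sum_{j\le R}u(j)v(j)\ge c\sum_{j\le R}H_+(j)/m(j)^2.$$
Lemma \ref{l61} applies to $\gamma=1/m$ and gives $m(R)g(R,R)\to\infty$.\qed

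\hd{Proof of Proposition \ref{p1}.}
We first show that every oscillating walk satisfying (NRS) and $\liminf H_-/H_+\ge2$ has
\begin{equation}\label{spike}
\mu(x)\ge\omega(x)\,p(x)/H_+(x)\quad\text{for some }\omega(x)\to\infty.
\end{equation}
Since $q(x-s)\ge v(s)p(x)$, (\ref{Nag}) gives $u(x)\ge\frac12p(x)\sum_{s\le x/2}u_2(s)v(s)$. By (\ref{u2}) and (\ref{Uu}), the partial sums of $u_2$ and of $U\tu$ are comparable. Also $v$ is comparable to a nonincreasing sequence. Summation by parts therefore gives $u(x)\ge c\,p(x)D(x/2)$. By (\ref{beta}) and Lemma \ref{l61} with $\gamma=\beta$, we have $D(x/2)/b(x)\to\infty$. This proves (\ref{spike}).

Next we perturb $F$. Given a sequence $e=(e_i)$ in $[0,1]$, define $F^e$ by moving the mass of $(4^i,(1+e_i)4^i]$ to the point $4^i$, for every $i\ge i_0$. We take $i_0$ so large that irreducibility is unaffected. Then
\begin{equation}\label{He}
H_+((1+e_i)x)\le H_+^e(x)\le H_+(x)\qquad(4^i\le x<4^{i+1}).
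\end{equation}
Since $H^e\le H$ and $A^e\le A$, the law $F^e$ satisfies (NRS) and $\liminf H_-/H_+^e\ge2$.

We check that the perturbed walk oscillates. Its steps are stochastically smaller than $X$, so it does not drift to $+\infty$. Moreover $E[X^-]=\infty$. Otherwise $EX=0$ and $m\to0$, whereas $m$ is positive and eventually increasing. By Erickson's test \cite{Er}, a walk with $E[X^-]=\infty$ drifts to $-\infty$ if and only if
$$E\Big[X\Big/\int_0^XH_-(t)\,dt;\ X>0\Big]<\infty.$$
This expectation is infinite for $F$, and the perturbation reduces it by a factor of at most 2. So $F^e$ oscillates.

Suppose $e_i=1/k$ for all large $i$. Regular variation of $H_+$ gives $\liminf_ip^e(4^i)/H^e_+(4^i)>0$. So $\mu^e(4^i)\to\infty$ by (\ref{spike}).

For a fixed large $x$, $\mu^e(x)$ depends continuously on $F^e$ in total variation. Indeed, the first ascending ladder epoch is a.s. finite, so coupling the steps shows that $q$ is continuous, and $u(0),\dots,u(x)$ are polynomials in the values of $q$. Changing the $e_i$ with $i\ge i'$ changes $F^e$ by at most $H_+(4^{i'})$ in total variation.

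Now construct $e$ inductively, starting from $e\equiv1$. At stage $k$ we have $e_i=1/k$ for $i\ge i_{k-1}$. Choose $j_k>i_{k-1}$ with $\mu^e(4^{j_k})>k$. Then choose $i_k>j_k$ so large that this inequality survives every change of the $e_i$ with $i\ge i_k$, and reset these entries to $1/(k+1)$.

The limiting sequence has $e_i\to0$, so $H_+^e\sim H_+$ by (\ref{He}). It also has $\mu^e(4^{j_k})>k$ for every $k$.\qed

\begin{thebibliography}{99}
\bibitem{AB} K. S. Alexander and Q. Berger, Local limit theorems and renewal theory with no moments, Electron. J. Probab. 21 (2016); arXiv:1603.05536.
\bibitem{As} S. Asmussen, Subexponential asymptotics for stochastic processes: extremal behavior, stationary distributions and first passage probabilities, Ann. Appl. Probab. 8 (1998), 354--374.
\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, Regular Variation, Cambridge University Press, 1987.
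\bibitem{CD} F. Caravenna and R. Doney, Local large deviations and the strong renewal theorem, Electron. J. Probab. 24 (2019); arXiv:1612.07635.
\bibitem{De} D. Denisov, Maximum on a random time interval of a random walk with infinite mean, arXiv:1907.08920.
\bibitem{Er} K. B. Erickson, The strong law of large numbers when the mean is undefined, Trans. Amer. Math. Soc. 185 (1973), 371--381.
\bibitem{FZ} S. Foss and S. Zachary, The maximum on a random time interval of a random walk with long-tailed increments and negative drift, Ann. Appl. Probab. 13 (2003), 37--53.
\bibitem{GL} A. Garsia and J. Lamperti, A discrete renewal theorem with infinite mean, Comment. Math. Helv. 37 (1962/63), 221--234.
\bibitem{Na} S. V. Nagaev, The renewal theorem in the absence of power moments, Theory Probab. Appl. 56 (2012), 166--175.
\bibitem{Sp} F. Spitzer, Principles of Random Walk, 2nd ed., Springer, 1976.
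\bibitem{U0} K. Uchiyama, A renewal theorem for relatively stable variables, Bull. London Math. Soc. 52 (2020); arXiv:1911.10889.
\bibitem{U1} K. Uchiyama, The two-sided exit problem for a random walk on $\mathbb Z$ with infinite variance I, arXiv:1908.00303.
\bibitem{U2} K. Uchiyama, The two-sided exit problem for a random walk on $\mathbb Z$ and having infinite variance II, arXiv:2102.04102.
\bibitem{U3} K. Uchiyama, Estimates of potential functions of random walks on $\mathbb Z$ with zero mean and infinite variance and their applications, arXiv:1802.09832.
\bibitem{U4} K. Uchiyama, Potential Functions of Random Walks in $\mathbb Z$ with Infinite Variance, Lecture Notes in Math. 2338, Springer, 2023.
\end{thebibliography}

\end{document}
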